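\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\hp}{\bbR^2_+}
\newcommand{\ohp}{\overline{\bbR^2_+}}
\newcommand{\alp}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gmm}{\gamma}
\newcommand{\tht}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}[1]{\textup{(CC$_{#1}$)}}

\begin{document}

\title{Wellposedness of inviscid SQG in the half-plane at every order of regularity}
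\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$, we prove that the inviscid SQG equation on the half-plane is locally wellposed in $C^{k,\bt}$ and $W^{k+1,p}$ ($0<\bt<1$, $1<p<\infty$) under the quadratic boundary condition $\rd_2^i\tht\,\rd_2^j\tht=0$ for $i$ even and $i+j\le k$. For $k=2$ this is the Dirichlet condition, and the result is due to Jeong, Kim and Miura. We show that for smooth data no weaker condition near the boundary suffices, and that a solution which is smooth at two different times has a smooth odd extension. Under the Dirichlet condition alone, every smooth datum produces a solution of the form $x_2F(t,x_1,x_2,x_2^2\log x_2)$ with $F\in C^\infty$, and the resulting powers of the logarithm are optimal at every order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The half-plane problem}

This paper concerns the boundary regularity of solutions to the inviscid surface quasi-geostrophic equation on $\hp=\{x_2>0\}$,
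\begin{equation}\label{eq:SQG}\tag{SQG}
\rd_t\tht+u\cdot\nb\tht=0,\qquad u=\nb^\perp\psi=(-\rd_2\psi,\rd_1\psi),\qquad \psi=K*\bar\tht,\qquad K(x)=\frac1{2\pi|x|}.
\end{equation}
Here $\bar\tht$ is the extension of $\tht$ which is odd in $x_2$, so that $\psi=(-\Delta)^{-1/2}\bar\tht$. Following \cite{JKM}, a subscript $0$ on a function space indicates compact support in $\ohp$ together with the Dirichlet condition
\begin{equation}\label{eq:DBC}\tag{DBC}
\tht(x_1,0)\equiv0.
\end{equation}
The subscript places no condition on normal derivatives.

If $\tht_0\in C^{1,\bt}_0(\ohp)$, then $\bar\tht_0\in C^{1,\bt}_c(\bbR^2)$. The whole-plane theory (\cite{CMT,Wu}; see also \cite{CVW}) gives a unique maximal solution $\tht\in L^\infty_{loc}([0,T^*);C^{1,\bt}_0)$, and $T^*<\infty$ only if $\int_0^{T^*}\nrm{\nb\tht}_{L^\infty}\ud t=\infty$. We call it \emph{the solution} with datum $\tht_0$. Without \eqref{eq:DBC}, smooth compactly supported data have no $C^1$ solution \cite{JKY}.

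Higher regularity is obstructed by the jumps of $\rd_2^2\bar\tht,\rd_2^4\bar\tht,\dots$ across the boundary. Constantin and Nguyen \cite{CN} proved wellposedness in $H^1_0\cap W^{2,p}$, $2<p<\infty$, in smooth bounded domains. On the half-plane, Jeong, Kim and Miura \cite{JKM} got past the first jump: they proved wellposedness in $C^{2,\bt}_0$ and $W^{3,p}_0$, and found smooth data whose solutions leave $W^{3,\infty}$ immediately. This raises two questions. Which boundary conditions make the problem wellposed with $k$ derivatives? And what does the solution look like when they fail? We answer both, for all $k$.

\subsection{Main results}

Write $a_j[f]=\rd_2^jf(\cdot,0)$. We say that $f$ satisfies the \emph{compatibility condition of order $k$} if
\begin{equation}\tag{CC$_k$}
a_i[f]\,a_j[f]=0\quad\text{a.e. on }\bbR,\qquad\text{for all } i,j\ge0\text{ with $i$ even and } i+j\le k.
\end{equation}
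The pair $i=j=0$ gives \eqref{eq:DBC}. The first cases are as follows:
\[
\begin{array}{ll}
k=2:\quad a_0=0, &\qquad k=4:\quad a_0=a_2=0,\\
k=3:\quad a_0=a_1a_2=0, &\qquad k=5,6:\quad a_0=a_2=a_1a_4=0.
\end{array}
\]
Thus the case $k=2$ of our first result is the wellposedness theorem of \cite{JKM}.

\begin{maintheorem}\label{thm:loc}
Let $k\ge2$, $0<\bt<1$ and $1<p<\infty$. Assume that $\tht_0\in C^{k,\bt}_0(\ohp)$ (resp. $\tht_0\in W^{k+1,p}_0(\ohp)$) satisfies \CC{k}. Then for every $T<T^*$ the solution belongs to $L^\infty([0,T];C^{k,\bt}_0)$ (resp. $C([0,T];W^{k+1,p}_0)$), and $\tht(t)$ satisfies \CC{k} for all $t<T^*$.
\end{maintheorem}

The second result says that \CC{k} cannot be replaced by any weaker condition on the behavior of smooth data near the boundary. It also identifies all solutions which remain smooth.

\begin{maintheorem}\label{thm:ill}
Let $\tht_0\in C^\infty_0(\ohp)$.
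\begin{enumerate}
\item Assume that $\tht_0$ violates \CC{k}, and let $\phi\ge0$ be a nonzero smooth function with compact support in the open half-plane. Then for every $\lambda\in\bbR$, with at most one exception, the solution with datum $\tht_0+\lambda\phi$ lies outside $W^{k,\infty}(\hp)$ at all sufficiently small times $t>0$.
\item If $a_e[\tht_0]\not\equiv0$ for some even integer $e$, then $\tht(t)\notin W^{2e,\infty}(\hp)$ for every $0<t<T^*$. Consequently, $\tht(t)\in C^\infty(\ohp)$ for some $t>0$ if and only if $\bar\tht_0\in C^\infty(\bbR^2)$.
\end{enumerate}
\end{maintheorem}

The third result is a wellposedness theorem of infinite order which requires only \eqref{eq:DBC}. Let $\cA$ be the space of compactly supported functions on $\ohp$ of the form $x_2F(x_1,x_2,x_2^2\log x_2)$ with $F\in C^\infty(\bbR^3)$. Then $C^\infty_0\subset\cA\subset C^{2,\bt}_0\cap W^{3,p}_0$ for all $\bt<1$ and $p<\infty$.

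\begin{maintheorem}\label{thm:exp}
If $\tht_0\in\cA$, there is $F\in C^\infty([0,T^*)\times\bbR^3)$ such that
\[
\tht(t,x)=x_2F(t,x_1,x_2,x_2^2\log x_2).
\]
In particular, as $x_2\to0$ there is an expansion with smooth coefficients
\begin{equation}\label{eq:exp}
\tht(t,x)\sim\sum_{j\ge1}\ \sum_{0\le l\le (j-1)/2}\tht_{j,l}(t,x_1)\,x_2^j\log^lx_2,
\end{equation}
which may be differentiated any number of times. There is a datum in $C^\infty_0(\ohp)$ for which $\tht_{j,\lfloor(j-1)/2\rfloor}\not\equiv0$ for every $j\ge1$.
\end{maintheorem}

\subsection{Discussion on the compatibility condition}

Odd reflection and the whole-plane theory propagate $C^{k,\bt}$ when $a_i\equiv0$ for \emph{all} even $i\le k$. Linear conditions of this kind govern the regularity of the spectral fractional Laplacian (Grubb \cite{Gr}), and their failure produces singular boundary terms (Caffarelli--Stinga \cite{CS}). The condition \CC{k} is weaker, since it forces $a_i\equiv0$ only for even $i\le k/2$. For example, let $e\geq2$ be even and let a smooth datum equal $B(x_1)x_2^e$ near the boundary, with $B\not\equiv0$. Its velocity is not in $W^{e,\infty}$. Nevertheless the solution stays in $C^{2e-1,\bt}\cap W^{2e,p}$, and it is outside $W^{2e,\infty}$ at every positive time. In particular, the index $2e$ in Theorem \ref{thm:ill} is optimal.

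Given a smooth datum, let $N$ be the first $k$ for which \CC{k} fails. The solution stays in $C^{N-1,\bt}\cap W^{N,p}$, and Proposition \ref{prop:first} gives an exact criterion for $\tht(t)\in W^{N,\infty}$. The criterion never holds if $N$ is even. If $N$ is odd, it can hold for arbitrarily small $t>0$ only if
\begin{equation}\label{eq:exceptional}
j\,a_i'a_j=(i+1)\,a_ia_j'\quad\text{and}\quad \rd_1^2u_1(0,\cdot,0)=0\qquad\text{on }\{a_ia_j\ne0\}
\end{equation}
for all even $i$ and $j=N-i$. This is the source of the possible exceptional $\lambda$ in Theorem \ref{thm:ill}. We do not decide whether such an exception actually occurs. Stationary shear flows $\tht(x_2)$, which are not compactly supported, show that it cannot be excluded by a purely local argument. For $N=3$, \eqref{eq:exceptional} fails for the data $Ax_1x_2+Bx_2^2$, $AB\neq0$, for which the illposedness proof in \cite{JKM} is written. We do not use the more general sufficient condition stated there.

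\subsection{Ideas of the proofs}

\

\medskip\noindent\textbf{Wellposedness.} Each jump $a_i$ contributes a layer potential to the derivatives of $\psi$. In \cite{JKM}, the potential of $a_2$ is isolated and paired with the vanishing factor $\rd_1\tht$ through Hardy's inequality. We take this idea, and the regularization of the velocity, from that paper. At higher order the potentials grow like large negative powers of $x_2$, and no factor vanishes to high order on the whole boundary. The new observation is that the singular part of each potential is local: above a boundary point it is controlled by derivatives of $a_i$ at that same point. Wherever these are nonzero, \CC{k} makes the other factor vanish to exactly the order needed. This yields the same commutator estimates as in $\bbR^2$.

\medskip\noindent\textbf{Expansion.} We first propagate regularity along the boundary symmetries $\rd_1$ and $x\cdot\nb$, in the spirit of commuting vector fields \cite{Kl} and striated regularity \cite{Ch}. The part of $\psi$ which is linear in $x_2$ generates an explicit flow, and the rest of the nonlinearity gains a power of $x_2$. Iterating gives a polyhomogeneous expansion in the sense of \cite{Mel}. The powers of the logarithm are governed by parity: convolution with $K$ adds a logarithm to an even power of $x_2$ and removes one from an odd power.

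\medskip\noindent\textbf{Illposedness.} The coefficients of the relevant logarithms solve transport equations on the boundary. These can be integrated in closed form, which gives information on the entire lifespan.

\subsection{Outline of the paper}

Section \ref{sec:pre} contains the estimates for layer potentials and commutators. Theorems \ref{thm:loc}, \ref{thm:exp} and \ref{thm:ill} are proved in Sections \ref{sec:lwp}, \ref{sec:exp} and \ref{sec:ill}, respectively.

\subsection{Notation}

We often write $y=x_2$. A prime on a function of one space variable denotes its derivative in that variable. We set $\{f,g\}=\rd_1f\rd_2g-\rd_2f\rd_1g$, so that $u\cdot\nb\tht=\{\psi,\tht\}$. For $s\ge0$, $|f|_s$ is the norm in $C^s=C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$. Supports are contained in the ball $B(0;L)$, constants may depend on $L$ and on the exponents, and $\chi\in C_c^\infty(\bbR)$ is even and equal to $1$ on $[-4L,4L]$. Finally,
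\[
Mf(x)=\frac1{x_2}\int_0^{x_2}|f(x_1,s)|\ud s .
\]
By Hardy's inequality, $M$ is bounded on $L^q(\hp)$ for $1<q\le\infty$.

\section{Preliminary estimates}\label{sec:pre}

\subsection{Properties of the compatibility condition}

\begin{lemma}\label{lem:CC}
\begin{enumerate}
\item If $g\in W^{l,1}_{loc}(\bbR)$, $h\in W^{n,1}_{loc}(\bbR)$ and $gh=0$ a.e., then $g^{(l)}h^{(n)}=0$ a.e.
\item Let $\Psi$ be a smooth diffeomorphism of $\bbR^2$ which preserves $\hp$ and commutes with reflection in the $x_1$-axis. If $f\in C^k_0$ or $f\in W^{k+1,p}_0$ satisfies \CC{k}, then so does $f\circ\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of a $W^{1,1}_{loc}$ function vanishes a.e. on its zero set. Iterating gives (1).

For (2), note that $\Psi_1$ is even and $\Psi_2$ is odd in $x_2$. By induction on $n\le k$,
\[
\rd_2^n(f\circ\Psi)=\sum_{|\nu|\le n}c_{n,\nu}\,(\rd^\nu f)\circ\Psi,
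\]
where $c_{n,\nu}$ is smooth and has parity $(-1)^{n+\nu_2}$ in $x_2$. Hence $a_n[f\circ\Psi]$ is a combination of derivatives of the functions $a_m[f]$ with $m\le n$ and $m\equiv n \pmod 2$, evaluated at $\Psi_1(\cdot,0)$. The claim now follows from (1).
\end{proof}

\subsection{Layer potentials}

Fix a smooth radial mollifier $\rho$ supported in the unit ball. For $0<\eps\le1$, put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and $K_\eps=K*\rho_\eps$. Considering $|x|\ge2\eps$ and $|x|<2\eps$ separately, we see that
\begin{equation}\label{eq:kernel}
|\nb^rK_\eps(x)|\le C_r|x|^{-1-r},\qquad r\ge0 .
\end{equation}
All constants in this section are independent of $\eps$. For $x\in\hp$, define
\[
H_rg(x)=\int_\bbR(\rd_2^rK_\eps)(x_1-s,x_2)\,g(s)\ud s.
\]

\begin{lemma}[Sobolev estimate]\label{lem:Sob}
Let $r\ge1$ and $1<q<\infty$. Let $h\in W^{r,q}(\hp)$ have bounded support, and put $g=h(\cdot,0)$. Then
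\[
|H_rg(x)|\le C\sum_{l<r}|g^{(l)}(x_1)|\,y^{l-r}+\mathcal R(x),\qquad\text{where }\ \nrm{\mathcal R}_{L^q}\le C\nrm{\nb^rh}_{L^q}.
\]
\end{lemma}

\begin{proof}
Expand $g(x_1-z)$ in powers of $z$ up to degree $r-1$. By \eqref{eq:kernel}, the polynomial part gives the sum, since $\int|z|^l(|z|+y)^{-1-r}\ud z=Cy^{l-r}$ for $l<r$. With $w=g^{(r-1)}$, the Taylor remainder is at most
\[
|z|^{r-1}\int_{[0,1]}|w(x_1-sz)-w(x_1)|\ud\sigma(s)
\]
for a fixed probability measure $\sigma$ (a point mass at $1$ if $r=1$). Substituting $z=y\zeta$, we may take
\[
\mathcal R(x)=C\int_{[0,1]}\int_\bbR\frac{|w(x_1-s\zeta y)-w(x_1)|}{y}\,\frac{\ud\zeta\ud\sigma(s)}{(1+|\zeta|)^2}.
\]
By scaling in $y$, the $L^q(\hp)$ norm of the difference quotient is at most $|\zeta|^{1-1/q}[w]_{W^{1-1/q,q}}$. The trace theorem bounds this Gagliardo seminorm by $C\nrm{\nb^rh}_{L^q}$. Minkowski's inequality finishes the proof, since the $\zeta$-integral converges for $q<\infty$.
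\end{proof}

\begin{lemma}[H\"older estimate]\label{lem:Hol}
Let $r\ge0$ and $0<\bt<\bt_1<1$. Let $g\in C^{r,\bt}(\bbR)$ and $f\in C^{r,\bt_1}(\ohp)$ be supported in $[-L,L]$ and $B(0;L)$, respectively. If $g\,a_n[f]\equiv0$ for $0\le n\le r$, then
\[
|fH_rg|_\bt\le C|g|_{r+\bt}|f|_\bt+C\sum_{l\le r}|g|_l\,|f|_{r-l+\bt_1}.
\]
\end{lemma}

\begin{proof}
It is enough to bound the $C^\bt$ norm uniformly on the boxes $Q=[z-d,z+d]\times[d,2d]$. Indeed, two points at distance $\delta$ can be joined by moving both upward by $\delta$ and connecting the resulting points. The oscillations over the boxes along this path form a geometric series with sum $O(\delta^\bt)$. By the support assumption, we may take $d\le L$ and $|z|\le2L$.

Write
\[
g=\sum_{l\le r}g^{(l)}(z)\,\pi_l+\omega,\qquad \pi_l(s)=\chi(s)\frac{(s-z)^l}{l!}.
\]
Then $\omega$ is supported in the support of $\chi$, and $|\omega(s)|\le C|g|_{r+\bt}|s-z|^{r+\bt}$. For $x\in Q$, the length of $(x_1-s,x_2)$ is comparable to $|s-z|+d$. Hence \eqref{eq:kernel} gives, on $Q$,
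\[
|H_r\omega|+d^{1-\bt}|\nb H_r\omega|\le C|g|_{r+\bt},\qquad |H_r\pi_l|+d|\nb H_r\pi_l|\le Cd^{l-r}\log\frac{2L}d .
\]
The first bound shows that $\nrm{fH_r\omega}_{C^\bt(Q)}\le C|g|_{r+\bt}|f|_\bt$.

Suppose now that $g^{(l)}(z)\ne0$. By Lemma \ref{lem:CC}(1) and continuity, $a_0[f],\dots,a_r[f]$ vanish near $z$. Thus all derivatives of $f$ of order at most $r$ vanish at $(z,0)$, and
\[
\nrm f_{L^\infty(Q)}+d^\bt[f]_{C^\bt(Q)}\le Cd^{r-l+\bt_1}|f|_{r-l+\bt_1}.
\]
It follows that $\nrm{fH_r\pi_l}_{C^\bt(Q)}\le Cd^{\bt_1-\bt}\log(2L/d)\,|f|_{r-l+\bt_1}\le C|f|_{r-l+\bt_1}$.
\end{proof}

\subsection{Key commutator estimates}

\begin{proposition}\label{prop:comm}
Let $k\ge2$. Let $\tht$ be supported in $B(0;L)$ and satisfy \CC{k}, and put $\psi=K_\eps*\bar\tht$ and $u=\nb^\perp\psi$. If $\tht\in W^{k+1,p}_0$ and $|\mu|=k+1$, then
\begin{equation}\label{eq:comm-S}
\nrm{[\rd^\mu,u\cdot\nb]\tht}_{L^p(\hp)}\le C\big(\nrm{\nb u}_{L^\infty}+\nrm{\nb\tht}_{L^\infty}\big)\nrm\tht_{W^{k+1,p}}.
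\end{equation}
If $\tht\in C^{k,\bt}_0$ and $|\mu|=k$, then, on $\ohp$,
\begin{equation}\label{eq:comm-H}
|[\rd^\mu,u\cdot\nb]\tht|_\bt\le C|\tht|_{1+\bt}|\tht|_{k+\bt}.
\end{equation}
\end{proposition}

\begin{proof}
The commutator is a linear combination of products
\[
\rd^\alp\psi\,\rd^\gmm\tht,\qquad \alp+\gmm=\mu+(1,1),\quad|\alp|\ge2,\quad|\gmm|\ge1.
\]
Fix one of them. Put $f=\rd^\gmm\tht$, $a_i=a_i[\tht]$ and $m=|\alp|-1$, so that $m+|\gmm|=|\mu|+1$.

\medskip\noindent\textit{Decomposition of $\rd^\alp\psi$.}
Write $\rd^\alp=\rd_*\rd^\nu$, where $\rd_*=\rd_2$ if $\alp_2\ge1$ and $\rd_*=\rd_1$ otherwise. Let $G$ be the function equal to $\rd^\nu\bar\tht$ off the axis. The jump of $\rd_2^i\bar\tht$ across the axis is $2a_i$ for even $i$ and zero for odd $i$. Hence, in distributions,
\[
\rd^\nu\bar\tht=G+2\sum_{i\text{ even},\ 2\le i<\nu_2}a_i^{(\nu_1)}\otimes\delta_0^{(\nu_2-1-i)}.
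\]
Convolving with $\rd_*K_\eps$, we obtain in $\hp$
\begin{equation}\label{eq:jump}
\rd^\alp\psi=\rd_*K_\eps*G+2\sum_{i\text{ even},\ 2\le i\le\alp_2-2}H_rg,\qquad r=\alp_2-1-i,\quad g=a_i^{(\alp_1)}.
\end{equation}
The first term is a mollified Riesz transform of $G$. For the others, observe that $a_n[f]=a_{\gmm_2+n}^{(\gmm_1)}$ and $i+\gmm_2+r=\mu_2\le|\mu|$. Therefore \CC{k} and Lemma \ref{lem:CC}(1) give
\begin{equation}\label{eq:vanish}
g\,a_n[f]=0\qquad\text{for }0\le n\le r+k-|\mu|.
\end{equation}

\medskip\noindent\textit{Proof of \eqref{eq:comm-S}.}
The case $m=1$ is bounded by $\nrm{\nb u}_{L^\infty}\nrm{\nb^{k+1}\tht}_{L^p}$, so let $m\ge2$. Put $q_s=pk/(s-1)$ for $1\le s\le k+1$. If $s_1+s_2=k+2$, then $1/q_{s_1}+1/q_{s_2}=1/p$, and the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{eq:GN}
\nrm{\nb^{s_1}\tht}_{L^{q_{s_1}}}\nrm{\nb^{s_2}\tht}_{L^{q_{s_2}}}\le C\nrm{\nb\tht}_{L^\infty}\nrm\tht_{W^{k+1,p}}.
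\end{equation}
Apply Lemma \ref{lem:Sob} with $q=q_m<\infty$ and $h=\rd_1^{\alp_1}\rd_2^i\tht$. Both $\rd_*K_\eps*G$ and $\mathcal R$ are bounded in $L^{q_m}$ by $C\nrm{\nb^m\tht}_{L^{q_m}}$, so their products with $f$ are controlled by \eqref{eq:GN}.

It remains to treat $|g^{(l)}(x_1)|y^{-d}|f|$, where $d=r-l\in\{1,\dots,r\}$. By \eqref{eq:vanish} and Lemma \ref{lem:CC}(1), for a.e. $x_1$ with $g^{(l)}(x_1)\ne0$ we have $a_n[f](x_1)=0$ for all $n<r$. On these vertical lines, Taylor's formula gives
\[
|f|\le y^nM(\rd_2^nf),\qquad1\le n\le d .
\]
Next, $g^{(l)}$ is the trace of $h_l=\rd_1^lh$. Expanding $h_l(x_1,\cdot)$ about the height $y$ gives
\[
|g^{(l)}(x_1)|\le\sum_{n<d}y^n|\rd_2^nh_l(x)|+y^dM(\rd_2^dh_l)(x).
\]
Together these yield, a.e. in $\hp$,
\[
|g^{(l)}|\,y^{-d}|f|\le\sum_{n<d}|\rd_2^nh_l|\,M(\rd_2^{d-n}f)+M(\rd_2^dh_l)\,|f|.
\]
Each product involves two derivatives of $\tht$ whose orders are positive and add up to $m+|\gmm|=k+2$. The inequalities of H\"older and Hardy, followed by \eqref{eq:GN}, prove \eqref{eq:comm-S}.

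\medskip\noindent\textit{Proof of \eqref{eq:comm-H}.}
Interpolation of H\"older norms gives
\begin{equation}\label{eq:interp}
|\tht|_{s_1}|\tht|_{s_2}\le C|\tht|_{1+\bt}|\tht|_{k+\bt}\qquad\text{if }s_1,s_2\in[1+\bt,k+\bt],\quad s_1+s_2\le k+1+2\bt.
\end{equation}
The function $G$ is continuous across the axis unless $\alp_2\ge3$ is odd. When it is continuous, the Schauder estimate gives $|\rd_*K_\eps*G|_\bt\le C|\tht|_{m+\bt}$. In the remaining case, put $i=\alp_2-1$ and $g=a_i^{(\alp_1)}$. Then $G_0=G-g\otimes(\chi\sgn)$ belongs to $C^\bt_c(\bbR^2)$, and
\[
\rd_2K_\eps*G=\rd_2K_\eps*G_0+K_\eps*\big(g\otimes(\chi'\sgn)\big)+2H_0g .
\]
The first two terms are again bounded in $C^\bt$ by $C|\tht|_{m+\bt}$. The last one extends the sum in \eqref{eq:jump} to $r=0$, and \eqref{eq:vanish} holds for it too.

Since $|\mu|=k$, \eqref{eq:vanish} is the hypothesis of Lemma \ref{lem:Hol}. Choose $\bt<\bt_1<\min\{1,2\bt\}$. Writing $n=i+\alp_1+l$ in that lemma, we get
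\[
|\rd^\alp\psi\,\rd^\gmm\tht|_\bt\le C|\tht|_{m+\bt}|\tht|_{|\gmm|+\bt}+C\sum_{n=2}^k|\tht|_n|\tht|_{k+1-n+\bt_1}.
\]
Every term is covered by \eqref{eq:interp}.
\end{proof}

\section{Wellposedness at every order}\label{sec:lwp}

\subsection{Approximate solutions}\label{subsec:approx}

For $\tht_0\in C^{1,\bt}_0$, consider
\[
\rd_t\tht^\eps+u^\eps\cdot\nb\tht^\eps=0,\qquad u^\eps=\nb^\perp K_\eps*\bar\tht^\eps,\qquad\tht^\eps(0)=\tht_0 .
\]
The kernel is smooth with bounded derivatives. Picard iteration for the flow therefore gives a global solution $\tht^\eps(t)=\tht_0\circ\Psi^\eps_t$, where $\Psi^\eps_t$ preserves area and satisfies the hypotheses of Lemma \ref{lem:CC}(2).

While the support lies in $B(0;L)$, we have $|u^\eps|_{1+\bt}\le C|\tht^\eps|_{1+\bt}$. The usual transport estimate then gives $\tau,L,C>0$, depending only on $\bt$ and on bounds for $|\tht_0|_{1+\bt}$ and the support of $\tht_0$, such that
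\begin{equation}\label{eq:base}
\operatorname{supp}\tht^\eps(t)\subset B(0;L),\qquad|\tht^\eps(t)|_{1+\bt}+|u^\eps(t)|_{1+\bt}\le C,\qquad0\le t\le\tau.
\end{equation}
Since $\nrm{u^\eps-u^{\delta}}_{L^2}\le C\nrm{\tht^\eps-\tht^{\delta}}_{L^2}+C(\eps+\delta)$, the $L^2$ estimate for differences and interpolation show that $\tht^\eps$ converges in $C([0,\tau];C^1)$. The limit is the solution $\tht$.

For $T<T^*$, a single $\tau$ works for all the data $\tht(t_0)$ with $t_0\le T$. It is therefore enough to prove the propagation statements in Theorems \ref{thm:loc} and \ref{thm:exp} on $[0,\tau]$.

\subsection{Propagation of $C^{k,\bt}$}

By Lemma \ref{lem:CC}(2), $\tht^\eps(t)$ belongs to $C^{k,\bt}_0$ and satisfies \CC{k}. In $\hp$ we have
\begin{equation}\label{eq:diff}
(\rd_t+u^\eps\cdot\nb)\rd^\mu\tht^\eps=-[\rd^\mu,u^\eps\cdot\nb]\tht^\eps .
\end{equation}
Take $|\mu|=k$ and integrate along the flow, which is uniformly bi-Lipschitz by \eqref{eq:base}. Lower derivatives are controlled by the highest ones because the support is bounded. Thus \eqref{eq:comm-H} gives
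\[
|\tht^\eps(t)|_{k+\bt}\le C|\tht_0|_{k+\bt}+C\int_0^t|\tht^\eps(s)|_{k+\bt}\ud s .
\]
Gronwall's inequality bounds $\tht^\eps$ in $L^\infty([0,\tau];C^{k,\bt})$ uniformly in $\eps$. Hence $\tht^\eps(t)\to\tht(t)$ in $C^k$, and both the bound and \CC{k} pass to the limit.

\subsection{Propagation of $W^{k+1,p}$}

Choose $\bt>0$ with $W^{3,p}\subset C^{1,\bt}$. Again $\tht^\eps(t)$ belongs to $W^{k+1,p}_0$ and satisfies \CC{k}. We use \eqref{eq:diff} with $|\mu|=k+1$, together with \eqref{eq:comm-S} and \eqref{eq:base}. Gronwall's inequality bounds $\tht^\eps$ uniformly in $L^\infty([0,\tau];W^{k+1,p})$.

For each $t$, it follows that $\tht^\eps(t)\to\tht(t)$ weakly in $W^{k+1,p}$ and strongly in $W^{k,p}$. The inequality $\nrm{f(\cdot,0)}_{L^p}^p\le p\nrm f_{L^p}^{p-1}\nrm{\rd_2f}_{L^p}$ shows that the traces $a_j$, $j\le k$, converge in $L^p(\bbR)$, and hence a.e. along a subsequence. So $\tht(t)$ satisfies \CC{k}.

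Finally, a weak limit in \eqref{eq:diff} shows that $(\rd_t+u\cdot\nb)\rd^\mu\tht\in L^\infty([0,\tau];L^p)$. The field $u$ is Lipschitz, divergence free and tangent to the boundary, so composition with its flow is strongly continuous on $L^p(\hp)$. Duhamel's formula gives $\rd^\mu\tht\in C([0,\tau];L^p)$. This proves Theorem \ref{thm:loc}. \qed

\section{Boundary expansion}\label{sec:exp}

\subsection{Conormal classes and the stream function}

For $s\in\bbR$, let $\cS^s$ consist of the smooth functions $f$ on $[0,\tau]\times\hp$ such that, on bounded sets,
\begin{equation}\label{eq:S}
|\rd_t^n\rd_1^b(y\rd_2)^cf|\le C_{n,b,c}\,y^s\qquad\text{for all }n,b,c\ge0.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:bracket}
\{\cS^{s_1},\cS^{s_2}\}\subset\cS^{s_1+s_2-1}.
\end{equation}
A \emph{term of type $(j,l)$} is a function $g(t,x_1)y^j\log^ly$ with $g$ smooth; we call $j$ its order. A series of such terms, with finitely many of each order, is an \emph{expansion} of $f$ if for every $s$ all sufficiently long partial sums differ from $f$ by elements of $\cS^s$. The coefficients $f_{j,l}$ are unique, and expansions can be differentiated and multiplied term by term.

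\begin{lemma}\label{lem:stream}
Let $f$ have bounded support.
\begin{enumerate}
\item If $f\in\cS^s$, where $s>0$ is not an integer, then $K*\bar f-\sum_{j\text{ odd},\,j<s+1}c_jy^j\in\cS^{s+1}$ for some smooth functions $c_j(t,x_1)$.
\item Let $f=g(t,x_1)\chi(y)y^j\log^ly$, with $g$ smooth and $j\ge1$. Then $K*\bar f$ has an expansion consisting of terms of type $(n,0)$ with $n$ odd, and of the terms
\[
\rd_1^{2r}g\;y^{j+1+2r}P_r(\log y),\qquad r\ge0 .
\]
Here $P_r$ is a polynomial depending only on $j,l,r$. Its degree is at most $l+1$ if $j$ is even, and at most $l-1$ if $j$ is odd (so $P_r=0$ if $j$ is odd and $l=0$). For even $j$, the coefficient of $\log^{l+1}y$ in $P_0(\log y)$ is $-\frac2{\pi(j+1)(l+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto K*\bar f$ commutes with $\rd_t$, so it suffices to prove uniform estimates at a fixed time.

(1) Let $Z_1=\rd_1$ and $Z_2=x\cdot\nb$, and let $Z^I$ denote a product of $|I|$ of these fields. Since $y\rd_2=Z_2-x_1Z_1$, they generate the same operators over smooth functions as $\rd_1$ and $y\rd_2$. We have $|\nb^nZ^If|\le Cy^{s-n}$ for all $n$, so $Z^I\bar f\in C^s_c(\bbR^2)$. The field $Z_1$ commutes with convolution, and $Z_2(K*\bar f)=K*(Z_2+1)\bar f$. By the Schauder estimate, all the functions $\rd_1^b(y\rd_2)^c(K*\bar f)$ are locally $C^{s+1}$.

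Let $\sum_{j<s+1} c_jy^j$ be the Taylor polynomial of $K*\bar f$ in $y$, and let $\omega$ be the remainder. The case $c=0$ shows that the $c_j$ are smooth and that $\rd_1^b\omega=O(y^{s+1})$. By oddness, $c_j=0$ for even $j$. Now suppose that $\omega_1=O(y^{s+1})$ and $y\rd_2\omega_1\in C^{s+1}$. Integrating the Taylor expansion of $y\rd_2\omega_1$ against $\mathrm dy/y$ shows that its Taylor polynomial vanishes, so $y\rd_2\omega_1=O(y^{s+1})$. Induction on $c$ gives $\omega\in\cS^{s+1}$.

(2) Let $(\xi,\eta)$ be dual to $(x_1,y)$. For $\lambda>-1$, the Fourier transform of $\sgn(y)|y|^\lambda$ away from $\eta=0$ is
\[
-2\mathrm i\,\Lambda(\lambda)\sgn(\eta)|\eta|^{-\lambda-1},\qquad \Lambda(\lambda)=\Gamma(\lambda+1)\cos\frac{\pi\lambda}2 .
\]
The function $\Lambda$ is nonzero at even integers and has simple zeros at odd integers. Let $V_{n,d}$ be the span of $\sgn(\eta)|\eta|^{-n-1}\log^b|\eta|$ for $0\le b\le d$. Differentiating in $\lambda$, we see that the transforms of $\sgn(y)|y|^nP(\log|y|)$, $\deg P\le d$, fill out $V_{n,d}$ when $n$ is even and $V_{n,d-1}$ when $n$ is odd. Inserting the factor $\chi(y)$ changes these transforms on $|\eta|\ge1$ only by rapidly decreasing functions.

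For every $m$ we have, uniformly in $\xi$ and $\eta\neq0$,
\[
(\xi^2+\eta^2)^{-1/2}=\sum_{r<m}\binom{-1/2}r\xi^{2r}|\eta|^{-1-2r}+O\big(\xi^{2m}|\eta|^{-1-2m}\big).
\]
Multiplication by $|\eta|^{-1-2r}$ maps $V_{j,d}$ to $V_{j+1+2r,d}$. Hence there are polynomials $P_r$ of the stated degrees such that the Fourier transform of
\[
K*\bar f-\sum_{r<m}\rd_1^{2r}g\;\chi(y)\sgn(y)|y|^{j+1+2r}P_r(\log|y|)
\]
is locally integrable, rapidly decreasing in $\xi$, and $O(|\eta|^{-1-2m})$. This difference is therefore an odd $C^{2m-1}$ function. Since $m$ is arbitrary, Taylor's formula gives the expansion. For even $j$, comparing the top powers of $\log|\eta|$ gives the leading coefficient
\[
\frac{\Lambda(j)}{(l+1)\Lambda'(j+1)}=-\frac2{\pi(j+1)(l+1)}.\qedhere
\]
\end{proof}

\subsection{Propagation of conormal regularity}

\begin{lemma}\label{lem:conormal}
If $\tht_0\in\cA$, then $\tht\in\cS^{3/4}$.
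\end{lemma}

\begin{proof}
All repeated derivatives of $\bar\tht_0$ along smooth vector fields tangent to the axis are Lipschitz. This property is preserved by composition with $\Psi^\eps_t$, so the quantities
\[
Y_{n,p}(t)=\sum_{|I|\le n}\nrm{Z^I\tht^\eps(t)}_{L^p},\qquad 2\le p<\infty,
\]
are finite. We show that they are bounded on $[0,\tau]$ uniformly in $\eps$.

\medskip\noindent\textit{Estimates of the velocity.}
The fields $Z_1,Z_2$ commute with the Riesz transforms, and
\[
Z_2(\rho_\eps*f)=\rho_\eps*Z_2f+\big((Z_2+2)\rho\big)_\eps*f .
\]
Iterating, we get $\nrm{Z^Iu^\eps}_{L^p}\le CY_{|I|,p}$, where $Z^I$ acts on each component. By Section \ref{sec:lwp} with $k=2$, $\tht^\eps$ is bounded in $C^{2,\bt}$. Thus, for $|I|\le1$, both $Z^I\bar\tht^\eps$ and $Z^Iu^\eps$ are bounded in $C^{1,\bt}(\bbR^2)$.

Each field $w=Z^Iu^\eps$ is divergence free and $w_2$ vanishes on the axis, so $|w_2|\le yM(\rd_1w_1)$. Hence on $B(0;L)\cap\hp$,
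\begin{equation}\label{eq:tangent}
|w\cdot\nb f|\le C\big(|w|+M(Z_1w)\big)\big(|Z_1f|+|Z_2f|\big).
\end{equation}

\medskip\noindent\textit{Estimates of $Y_{n,p}$.}
For $|I|\le n$, the function $(\rd_t+u^\eps\cdot\nb)Z^I\tht^\eps$ is a linear combination of the terms
\[
Z^{I_1}u^\eps\cdot\nb Z^{I_2}\tht^\eps,\qquad |I_1|+|I_2|\le n,\quad|I_2|\le n-1 .
\]
If $|I_2|\le1$, the second factor is bounded and the $L^p$ norm of the product is at most $CY_{n,p}$. If $|I_1|\le1$, the same bound follows from \eqref{eq:tangent}. Otherwise $|I_1|,|I_2|\le n-2$, and \eqref{eq:tangent} gives the bound $CY_{n-1,2p}^2$. Therefore
\[
Y_{n,p}(t)\le Y_{n,p}(0)+C\int_0^t\big(Y_{n,p}+Y_{n-1,2p}^2\big)\ud s.
\]
The uniform bounds follow by induction on $n$, simultaneously for all $p$.

\medskip\noindent\textit{Pointwise bounds.}
In the limit, every $\rd_1^b(y\rd_2)^c\tht$ belongs to $L^\infty([0,\tau];L^2)$. Consider a unit square in the coordinates $(x_1,\log y)$. On it, every derivative of $\tht$ in these coordinates has $L^2$ norm $O(y^{-1/2})$, while $|\tht|\le Cy$. Interpolating with derivatives of sufficiently high order gives \eqref{eq:S} with $s=3/4$ and $n=0$.

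Suppose that these bounds hold with up to $n$ time derivatives. By the fixed-time estimates of Lemma \ref{lem:stream}(1), they hold for $\psi$ with $s=1$. Then $\rd_t^{n+1}\tht=-\rd_t^n\{\psi,\tht\}$ satisfies them with $s=3/4$, as in \eqref{eq:bracket}. This closes the induction.
\end{proof}

\subsection{Propagation of expansions}

For use in Section \ref{sec:ill}, we prove a refined statement. Fix an even integer $e\ge2$. For $j\ge1$ and $l\ge0$, define the \emph{excess}
\[
\operatorname{ex}(j,l)=\begin{cases}j-1-le,& j\text{ odd},\\ j-(l+1)e,& j\text{ even}.\end{cases}
\]
Let $E$ be the set of types with nonnegative excess. Let $\widetilde E\subset E$ be obtained by removing the types with $j$ even and zero excess. Let $\cP$ and $\widetilde\cP$ be the finite sums of terms with types in $E$ and $\widetilde E$, respectively. We always have $E\subset\{j\ge2l+1\}$, with equality when $e=2$.

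The bracket of terms of types $(j_1,l_1)$ and $(j_2,l_2)$ is a sum of terms of types $(j_1+j_2-1,l)$ with $l\le l_1+l_2$. Checking the parities, we find
\begin{equation}\label{eq:excess}
\operatorname{ex}(j_1+j_2-1,l)\ge\operatorname{ex}(j_1,l_1)+\operatorname{ex}(j_2,l_2)+(l_1+l_2-l)e .
\end{equation}
In particular, $\{\cP,\cP\}\subset\cP$. Moreover, if $(j,l)\in E$, then all the terms in Lemma \ref{lem:stream}(2) have types in $\widetilde E$. Indeed, $\operatorname{ex}(j+1,l+1)=\operatorname{ex}(j,l)$ for even $j$, and $\operatorname{ex}(j+1,l-1)=\operatorname{ex}(j,l)+2$ for odd $j$.

Define the boundary velocity $v$, its flow $X$, and the Jacobian $J>0$ by
\[
v(t,x_1)=u_1(t,x_1,0),\qquad\rd_tX(t,z)=v(t,X(t,z)),\quad X(0,z)=z,\qquad J=\rd_zX .
\]
For data in $\cA$, the function $v$ is bounded, and it is smooth by Lemmas \ref{lem:conormal} and \ref{lem:stream}(1).

\begin{proposition}\label{prop:exp}
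If $\tht_0\in\cA$ has an expansion with types in $E$, then $\tht$ has an expansion with types in $E$, and $\psi$ has an expansion with types in $\widetilde E$.
\end{proposition}

\begin{proof}
We show that $\tht\in\cP+\cS^s$ and $\psi\in\widetilde\cP+\cS^{s+1}$ for $s=\frac34,\frac54,\frac74,\dots$. Lemma \ref{lem:conormal} starts the induction.

Suppose that $\tht=P+R$ with $P\in\cP$ and $R\in\cS^s$. We may assume that $P$ contains only orders less than $s$. Its coefficients are then determined by $\tht$, so they have compact support. Applying Lemma \ref{lem:stream} to $\chi(y)P$ and to $\tht-\chi(y)P$ gives $\psi\in\widetilde\cP+\cS^{s+1}$. The only type in $\widetilde E$ of order less than $3$ is $(1,0)$, and its coefficient is $-v$. Thus
\[
\psi+vy=\widetilde P+\widetilde R,\qquad\widetilde P\in\widetilde\cP\cap\cS^2,\quad\widetilde R\in\cS^{s+1}.
\]
The equation for $\tht$ reads
\begin{equation}\label{eq:split}
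(\rd_t+v\rd_1-v'y\rd_2)\tht=-\{\psi+vy,\tht\}=:G .
\end{equation}
By \eqref{eq:bracket} and $\tht\in\cS^{3/4}$,
\[
G=-\{\widetilde P,P\}-\{\widetilde P,R\}-\{\widetilde R,\tht\}\in\cP+\cS^{s+1/2}.
\]
The flow of the vector field in \eqref{eq:split} is $\Phi_t(z,y)=(X(t,z),y/J(t,z))$, so
\[
\tht(t,\Phi_t)=\tht_0+\int_0^tG(\sigma,\Phi_\sigma)\ud\sigma .
\]
The spaces $\cP$ and $\cS^{s+1/2}$ are preserved by integration in time and by composition with $\Phi_t^{\pm1}$. For $\cP$, this uses $\log(y/J)=\log y-\log J$ and the fact that lowering $l$ preserves $E$. Hence $\tht\in\cP+\cS^{s+1/2}$.
\end{proof}

The coefficients of zero excess,
\[
A_l=\tht_{le+1,\,l},\qquad B_l=\tht_{(l+1)e,\,l},\qquad l\ge0,
\]
satisfy a triangular system. Put $D_j=\rd_t+v\rd_1-jv'$, so that
\begin{equation}\label{eq:D}
(\rd_t+v\rd_1-v'y\rd_2)(g\,y^j\log^ly)=(D_jg)\,y^j\log^ly-l\,v'g\,y^j\log^{l-1}y .
\end{equation}
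By Lemma \ref{lem:stream}, the terms of zero excess in $\psi+vy$ are
\[
-\kappa_mB_m\,y^{(m+1)e+1}\log^{m+1}y,\qquad\kappa_m=\frac2{\pi(m+1)((m+1)e+1)},\quad m\ge0 .
\]
By \eqref{eq:excess}, only terms of zero excess contribute to the terms of zero excess in a bracket. Comparing coefficients in \eqref{eq:split}, we obtain
\begin{equation}\label{eq:top}
\begin{aligned}
D_{(l+1)e}B_l&=\sum_{m+n=l-1}\kappa_m\big[(n+1)e\,B_m'B_n-((m+1)e+1)B_mB_n'\big],\\
D_{le+1}A_l&=\sum_{m+n=l-1}\kappa_m\big[(ne+1)B_m'A_n-((m+1)e+1)B_mA_n'\big].
\end{aligned}
\end{equation}
For $l=0$ the sums are empty.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Take $e=2$. By Taylor's formula, every element of $\cA$ has an expansion with types in $E$. Proposition \ref{prop:exp} then gives \eqref{eq:exp}. By Borel's lemma there is a smooth $F_1(t,x_1,y,w)$ whose Taylor series at $y=w=0$ is $\sum\tht_{j,l}\,y^{j-1-2l}w^l$. The function
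\[
F_2=\tht/y-F_1(t,x_1,y,y^2\log y)
\]
belongs to every $\cS^s$, so it extends smoothly by zero to $y\le0$. We take $F=F_1+F_2$. In particular $\tht(t)\in\cA$, and the argument can be restarted. A partition of unity in time gives $F$ on $[0,T^*)$.

For optimality, let $\tht_0=(A(x_1)y+B(x_1)y^2)\chi(y)$ with $A,B\in C^\infty_c(\bbR)$. At $t=0$ we have $A_0=A$, $B_0=B$, and $A_l=B_l=0$ for $l\ge1$. By induction from \eqref{eq:top},
\[
A_l=t^lA_l^*+O(t^{l+1}),\qquad B_l=t^lB_l^*+O(t^{l+1}),
\]
where $lA_l^*$ and $lB_l^*$ equal the right sides of \eqref{eq:top} with starred coefficients. Following the highest derivative through this recursion gives, for $l\ge1$,
\[
B_l^*=c_lB^lB^{(l)}+\cdots,\qquad A_l^*=\frac{(-2B/\pi)^l}{l!}A^{(l)}+\cdots,\qquad lc_l=\Big(e\kappa_{l-1}-\frac2\pi\Big)c_{l-1},\quad c_0=1.
\]
The omitted terms in $B_l^*$ involve only $B,\dots,B^{(l-1)}$. Those in $A_l^*$ involve only $A,\dots,A^{(l-1)}$ and $B,\dots,B^{(l)}$. Since $e\kappa_{l-1}<2/\pi$, no $c_l$ vanishes. Set $A(0)=B(0)=1$. We choose the numbers $B^{(l)}(0)$ successively so that every $B_l^*(0)\ne0$, and then the numbers $A^{(l)}(0)$ so that every $A_l^*(0)\ne0$. Borel's lemma provides such functions $A$ and $B$.
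\end{proof}

\section{Illposedness at every order}\label{sec:ill}

In this section $\tht_0\in C^\infty_0(\ohp)$ and $a_j=a_j[\tht_0]$. We introduce
\[
S(t,z)=\int_0^t\frac{\ud\sigma}{J(\sigma,z)},
\]
which is smooth, and positive for $t>0$.

\subsection{Integration along the boundary}

\begin{lemma}\label{lem:int}
Let $I$ be an open interval. Suppose that, along the trajectories starting in $I$,
\[
D_jf=0,\qquad D_ig=0,\qquad D_{i+j}c=\frac2\pi\Big(\frac j{i+1}g'f-gf'\Big),
\]
with initial values $f=A$, $g=B$, $c=0$, where $AB$ has no zero in $I$. Then for $t>0$ and $z\in I$,
\[
c(t,X(t,z))=\frac2{\pi(i+1)}\,J^{i+j}ABS\;\rd_z\log\frac{|BS|^j}{|A|^{i+1}} .
\]
\end{lemma}

\begin{proof}
Since $\rd_tJ=v'(t,X)J$, we have $\rd_t(J^{-n}h\circ X)=J^{-n}(D_nh)\circ X$ for every $h$. Thus $f\circ X=AJ^j$ and $g\circ X=BJ^i$. Using $h'\circ X=J^{-1}\rd_z(h\circ X)$, we find
\[
\frac{\pi(i+1)}2\,\rd_t\big(J^{-i-j}c\circ X\big)=\big(jAB'-(i+1)A'B\big)J^{-1}+jAB\,\rd_z(J^{-1}).
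\]
The time integral of the right side is $jA\,\rd_z(BS)-(i+1)A'BS$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}(2)]
We may assume that $e$ is the least even index with $a_e\not\equiv0$. Then the Taylor expansion of $\tht_0$ has types in $E$, and Proposition \ref{prop:exp} applies. By \eqref{eq:top},
\[
D_eB_0=0,\qquad D_{2e}B_1=\frac2\pi\Big(\frac e{e+1}B_0'B_0-B_0B_0'\Big),
\]
with $B_0(0)=a_e/e!$ and $B_1(0)=0$. Apply Lemma \ref{lem:int} with $i=j=e$ on a component $I$ of $\{a_e\ne0\}$. This interval is bounded, and for each $t>0$ the function $S^e/|a_e|$ tends to infinity at its endpoints. That function is therefore not constant, and $B_1(t,\cdot)\not\equiv0$.

Thus $y^{2e}\log y$ occurs in the expansion of $\tht(t)$. On the other hand, on each vertical line a function in $W^{2e,\infty}$ equals a polynomial plus $O(y^{2e})$. Hence $\tht(t)\notin W^{2e,\infty}$.

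Finally, $\bar\tht_0$ is smooth if and only if $a_e\equiv0$ for all even $e$. In that case Theorem \ref{thm:loc} applies for every $k$.
\end{proof}

\subsection{The first logarithm}

\begin{proposition}\label{prop:first}
Let $N\ge3$, and assume that $\tht_0$ satisfies \CC{N-1} but not \CC{N}. Fix $0<t<T^*$. Then $\tht(t)\in W^{N,\infty}$ if and only if, for every even $i\le N$ and $j=N-i$, the function
\[
\frac{|S(t,\cdot)\,a_i|^j}{|a_j|^{i+1}}
\]
is locally constant on $\{a_ia_j\ne0\}$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:loc}, the solution remains in $C^{N-1}$ and satisfies \CC{N-1}. Its terms of order $n<N$ therefore have the form $b_n(t,x_1)y^n$, with $b_n(0)=a_n/n!$. By Lemma \ref{lem:stream}, the terms of order at most $N$ in $\psi+vy$ are of two kinds:
\[
w_m(t,x_1)\,y^m\quad(m\ge3\text{ odd}),\qquad c_{i,r}\,b_i^{(2r)}y^{i+1+2r}\log y\quad(i\text{ even},\ r\ge0),
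\]
where the $c_{i,r}$ are constants and $c_{i,0}=-\frac2{\pi(i+1)}$. The bracket of a term of the second kind with $b_jy^j$ has order $i+j+2r$. By \CC{N-1} and Lemma \ref{lem:CC}(1), it vanishes if $i+j<N$.

Now compare coefficients in \eqref{eq:split}, using \eqref{eq:D}. For $n<N$ we get
\begin{equation}\label{eq:bn}
D_nb_n=-\sum_{\substack{m+j=n+1,\ j\ge1\\ m\ge3\text{ odd}}}\big(j\,w_m'b_j-m\,w_mb_j'\big).
\end{equation}
At order $N$ the right side of \eqref{eq:split} contains no $\log^ly$ with $l\ge2$. By downward induction on $l$, we have $\tht_{N,l}=0$ for $l\ge2$. The coefficient $c=\tht_{N,1}$ then satisfies
\begin{equation}\label{eq:c}
D_Nc=\frac2\pi\sum_{\substack{i+j=N,\ i,j\ge1\\ i\text{ even}}}\Big(\frac j{i+1}b_i'b_j-b_ib_j'\Big),\qquad c(0)=0 .
\end{equation}
Since $\tht-c\,y^N\log y$ is a smooth function plus an element of $\cS^{N+1/2}$, we have $\tht(t)\in W^{N,\infty}$ if and only if $c(t,\cdot)\equiv0$.

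Let $I$ be an open interval on which each $a_n$, $n<N$, is either identically zero or nowhere zero. The union of such intervals is dense in $\bbR$. Among the indices $n<N$ with $a_n\ne0$ on $I$, let $j$ be the least one and $i$ the least even one, with the value $\infty$ if there is none. By \CC{N-1}, $i+j\ge N$.

The right side of \eqref{eq:bn} involves only smaller indices of the same parity as $n$. By induction, on $X(t,I)$ we have $b_n=0$ for all $n<j$ and for all even $n<i$ (with $n<N$). If $i+j>N$, the right side of \eqref{eq:c} vanishes there, and so does $c$. If $i+j=N$, then $D_ib_i=D_jb_j=0$ there, and only the pair $(i,j)$ survives in \eqref{eq:c}. By Lemma \ref{lem:int}, $c(t,\cdot)$ then vanishes on $X(t,I)$ if and only if $|Sa_i|^j/|a_j|^{i+1}$ is constant on $I$. The proposition follows by density and continuity.
\end{proof}

If $N$ is even, the indices of a pair with $a_ia_j\not\equiv0$ and $i+j=N$ are both even, and \CC{N-1} forces $i=j=N/2$. In that case the criterion fails for every $t>0$, by Theorem \ref{thm:ill}(2).

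\begin{proof}[Proof of Theorem \ref{thm:ill}(1)]
The traces $a_n$ do not depend on $\lambda$. Let $N\le k$ be the first order at which the compatibility condition fails. Fix an even $i$, $j=N-i$, and an open interval $I$ on which $a_ia_j\ne0$.

Suppose that, for some $\lambda$, the solution belongs to $W^{k,\infty}$ at a sequence of times $t_n\downarrow0$. By Proposition \ref{prop:first},
\[
j\,\rd_z\log S(t_n,z)=-\rd_z\log\frac{|a_i|^j}{|a_j|^{i+1}}\qquad\text{on }I .
\]
Since $S=t-\frac{t^2}2v'(0,z)+O(t^3)$, the left side equals $-\frac{j}2t_nv''(0,z)+O(t_n^2)$. The right side does not depend on $n$. Hence it vanishes, and $v''(0,\cdot)=0$ on $I$. This proves the assertion \eqref{eq:exceptional} made in the introduction.

The initial boundary velocity depends affinely on $\lambda$, with slope
\[
w(x_1)=-\frac1\pi\int_{\hp}\frac{\zeta_2\,\phi(\zeta)}{((x_1-\zeta_1)^2+\zeta_2^2)^{3/2}}\ud\zeta .
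\]
If two values of $\lambda$ were exceptional, then $w''=0$ on $I$. But $w$ is real analytic on $\bbR$, strictly negative, and tends to zero at infinity, so it is not affine on any interval. Hence at most one $\lambda$ is exceptional.
\end{proof}

\end{document}
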